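# One-sided stability of warped throats and the area of their black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlinear gravitational dynamics of the Klebanov–Strassler throat analytically, for all initial data that share its internal symmetry and are homogeneous and isotropic in the three large spatial dimensions. At small energy density $E$, the geometry outside a small core is close to a warped deformed conifold whose deformation parameter is at least the Klebanov–Strassler value. Growth is not resisted. We construct smooth, horizon-free data of arbitrarily small energy that form a black hole and keep the throat permanently enlarged. We also show that the horizon area is at most a constant times $E^{3/2}$ at small energy, and find the sharp constant. Near-saturation forces $\epsilon^2$ to exceed its vacuum value by the factor $\sqrt e$.

## 1. Introduction

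A string compactification is useful as a background only if its moduli stay where they are put. Fluxes give many of them a potential. They also produce warped throats, the usual setting for hierarchies, brane inflation and anti-brane uplift [3]. The standard example is the Klebanov–Strassler (KS) solution [2], whose tip is a three-sphere controlled by a deformation parameter $\epsilon$. Models generally treat the throat as rigid, so one would like to know how it responds to a finite disturbance.

Butcher and Saffin [1] examined this by evolving momentum perturbations numerically. When pushed inwards the three-sphere rebounded, with a hint of a smallest attainable size. When pushed outwards it decelerated, and they expected it eventually to return. Some weak perturbations produced horizons. As they noted, these conclusions depend on the data chosen.

Other work has approached the question through the linear spectrum [4] and through off-shell potentials for one-parameter deformations [5, 6, 7]. There are also numerical static solutions, describing black holes [8, 9], anti-branes and excited throats [10]. None of this controls general time-dependent data.

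Here we treat all data in the symmetry class of [1], with the ultraviolet couplings fixed, and prove three things.

1. At small energy the throat cannot shrink, outside a core whose size vanishes with the energy. Inside that core the sphere has no minimum size.
2. The throat can be enlarged by any factor at arbitrarily small energy, and it need not return.
3. Black holes form from data of arbitrarily small energy, and their area obeys an asymptotically sharp Penrose inequality.

The enlarged throats are the known mesonic-branch solutions with D3-branes at the tip [11, 12]. What is new is that they are exactly the zero-energy limits of regular, source-free data. The use of a superpotential to prove positivity of energy goes back to [13]. Engelhardt and Nally [14] recently used one to prove the spherical Penrose inequality about an AdS vacuum. Our horizon estimate is in the same spirit, but the KS system has no AdS vacuum, and the bound takes a different form.

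## 2. Lagrangian and equations of motion

We use type IIB supergravity in the Einstein frame, with the one-forms $g^i$ and flux normalization of [1]:

$$
\begin{aligned}
ds^2&=ds_2^2+h^{-1/2}d\mathbf y^2+h^{1/2}\big[a^2((g^1)^2+(g^2)^2)+b^2((g^3)^2+(g^4)^2)+c^2(g^5)^2\big],\\
F_3&=M g^5\wedge g^3\wedge g^4+d\big[C(g^1\wedge g^3+g^2\wedge g^4)\big],\\
B&=B_1g^1\wedge g^2+B_2g^3\wedge g^4,\qquad F_5=(1+*)B\wedge F_3 .
\end{aligned}\tag{2.1}
$$

Here $\mathbf y\in\mathbb R^3$ and $ds_2^2$ is any Lorentzian metric in time and radius. All functions, including the dilaton $\phi$, depend on both. This contains the ansatz of [1]. We call a surface of fixed time and radius an *orbit*, and define

$$
\begin{gathered}
j=ab,\quad Y=abc,\quad u=\ln(b/a),\quad \xi=c^2/j,\quad \Omega=hj^2,\quad \Delta=B_2-B_1,\\
\ell=MB_1+C\Delta,\quad f=\frac{\ell}{2\Omega},\quad w=\xi+\cosh u,\quad \mathcal A=e^x=h^{1/2}jY .
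\end{gathered}
$$

Thus $\ell$ measures the D3 charge inside an orbit, and $64\pi^3\mathcal A$ is the orbit's area per unit $\mathbf y$-volume.

The ansatz is a consistent truncation [15, 4], with action given in eqs. (A.1)–(A.2) of [8]. In the five-dimensional Einstein frame the coefficient of $d\mathbf y^2$ is $\mathcal A^{2/3}$. There are seven scalars $\psi=(u,\xi,\Omega,\phi,B_1,B_2,C)$, and the Lagrangian is $R_5-|\nabla\psi|^2-V$. Norms of $\psi$ are taken in the metric

$$
\begin{aligned}
G&=du^2+\tfrac12(d\ln\Omega)^2+\tfrac13(d\ln\Omega\xi)^2+\tfrac12d\phi^2+G_F,\\
G_F&=\frac1{2\Omega}\big[e^{2u-\phi}dB_1^2+e^{-2u-\phi}dB_2^2+2e^{\phi}dC^2\big].
\end{aligned}
$$

The potential is $V=(\Omega\xi)^{-4/3}\mathcal V=j^4\mathcal A^{-8/3}\mathcal V$, where

$$
\begin{aligned}
\mathcal V&=\mathcal V_0+2f^2+\frac1{2\Omega}\big[e^{\phi-2u}(M-C)^2+e^{\phi+2u}C^2+\tfrac12e^{-\phi}\Delta^2\big],\\
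\mathcal V_0&=\sinh^2u+\xi^2-4\xi\cosh u .
\end{aligned}
$$

The system is invariant under the *exchange* $a\leftrightarrow b$, $B_1\leftrightarrow B_2$, $C\to M-C$.

With $R=\mathcal A^{1/3}$, and $g_2$ the time-radial part of the five-dimensional metric, the Einstein equations include

$$
\nabla\nabla R=-\frac R3\Big(G(d\psi,d\psi)-\tfrac12|\nabla\psi|^2g_2\Big)-\Big(\frac{RV}6+\frac{|\nabla R|^2}R\Big)g_2 .\tag{2.2}
$$

Put $P^2=\mathcal A^{8/3}|\nabla x|^2$. Orbits are untrapped where $P^2>0$, and there we take $P>0$. Equation (2.2) gives

$$
d(P^2)=\tfrac43P^2dx-\mathcal A^{8/3}\big[(V-|\nabla\psi|^2)dx+2G(d\psi,\nabla x\cdot\nabla\psi)\big].\tag{2.3}
$$

In an untrapped region take an orthonormal frame $n_0,n_1$ with $n_1\propto\nabla x$. A spacelike slice has tangent $n_1+Tn_0$ with $|T|<1$. Along it, (2.3) becomes

$$
(P^2)_x=\big(\tfrac43-|\psi_x|^2\big)P^2-j^4\mathcal V-\Pi,\qquad \Pi=(1-T^2)\mathcal A^{8/3}|n_0\psi|^2\ge0 .\tag{2.4}
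$$

For time-symmetric data $\Pi=0$, and (2.4) is the only constraint.

On a slice we use the radial coordinate $d\tau=j^2dx/P$, and a dot denotes $d/d\tau$. Let $\Phi=(\psi,x)$ and

$$
\mathcal K=G-\tfrac43dx^2=du^2+(d\ln j)^2-4\,d\ln j\,d\ln Y+\tfrac12(d\ln h)^2+\tfrac12d\phi^2+G_F .
$$

Then

$$
\dot x=\frac P{j^2},\qquad \dot P=-\frac{j^2}2\big[\mathcal K(\dot\Phi)+\mathcal V\big]-\frac{\Pi}{2j^2}.\tag{2.5}
$$

## 3. Static solutions

### 3.1 Superpotentials

Given a function $W(u,\xi)$ and a sign, set $S_*=j^2(W\mp f)$ and define a vector field $X$ by $dS_*=-j^2\mathcal K(X,\cdot)$. Its components are

$$
\begin{gathered}
X(u)=-W_u,\quad X(\ln j)=\xi W_\xi,\quad X(\ln Y)=W-\xi W_\xi,\quad X(\ln h)=\mp2f,\quad X(\phi)=0,\\
X(B_1)=\pm e^{\phi-2u}(M-C),\quad X(B_2)=\pm e^{\phi+2u}C,\quad X(C)=\pm\tfrac12e^{-\phi}\Delta .
\end{gathered}
$$

It follows that

$$
dx(X)=S_*/j^2,\qquad \mathcal V-\mathcal K(X)=\mathcal V_0-W_u^2-5(\xi W_\xi)^2+4W\xi W_\xi .\tag{3.1}
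$$

For $W=w$ the last expression vanishes. For $W=\tilde w:=(8\xi\cosh u)^{1/2}$ it equals $\mathcal V_0+2\xi\cosh u\,(3-\tanh^2u)$, which is non-negative. We shall also need three forms of the curvature term:

$$
\begin{aligned}
-\mathcal V_0&=\tfrac45w^2-\tfrac15(3\xi-2\cosh u)^2-\sinh^2u\\
&=\tfrac12\tilde w^2-\xi^2-\sinh^2u\\
&=\tfrac12w^2+1-\tfrac32(\xi-\cosh u)^2 .
\end{aligned}\tag{3.2}
$$

Unless stated otherwise, $X$ belongs to the usual superpotential $S=j^2(w-f)$.

### 3.2 D-brane charge at the tip

Let $g$ be the string coupling, and let $Z_0=\epsilon_0^2/(2\sqrt6)$, where $\epsilon_0$ is the KS deformation parameter. For $\chi\ge1$ put $Z=\chi Z_0$. The equations $\dot\Phi=X$ are solved by

$$
\begin{gathered}
e^{-u}=\tanh\frac\tau2,\quad Y=\frac Z2\sinh\tau,\quad j^3=\frac{3Z^2}{16}(\sinh2\tau-2\tau),\quad e^\phi=g,\\
C=\frac M2\Big(1-\frac\tau{\sinh\tau}\Big),\quad \Delta=2g\dot C,\quad \ell=gM^2\big(\hat\ell+\tfrac12\ln\chi\big),\quad h=\int_\tau^\infty\frac{\ell}{j^2}\,d\tau',
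\end{gathered}\tag{3.3}
$$

where $\hat\ell=(\tau\coth\tau-1)(\sinh2\tau-2\tau)/(4\sinh^2\tau)$.

We call this the *$\chi$-throat*. It has $\epsilon^2=\chi\epsilon_0^2$. The case $\chi=1$ is KS, while $\chi>1$ has D3-branes smeared over the tip. The charge is tied to $\chi$ so that the ultraviolet couplings do not change, as in [11]. Explicitly, every member of the family satisfies

$$
\Lambda:=\ell-\tfrac12gM^2\big(\ln(4Y/Z_0)-1\big)\longrightarrow0\qquad(\tau\to\infty).
$$

Along (3.3), $S\mathcal A^{-4/3}$ has derivative $-j^2\mathcal A^{-4/3}G(X)\le0$, and $S/j^2\to1$ at infinity. Hence $S>0$.

Near the tip, $j\simeq(Z/2)^{2/3}\tau$ and $w\simeq2/\tau$. For $\chi>1$ we have $f\simeq1/(2\tau)$ and $\mathcal V\simeq-3/(2\tau^2)$. For $\chi=1$ we have $f\to0$ and $\mathcal V\simeq-2/\tau^2$. In both cases $S\to0$, and

$$
\lim_{\tau\to0}\frac{\mathcal A}{(S/2)^{3/2}}=\kappa\,\frac{\sqrt{\ln\chi}}{\chi},\qquad \kappa:=\Big(\frac43\Big)^{3/2}\frac{\sqrt{2g}\,M}{Z_0}.\tag{3.4}
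$$

## 4. Time dependent data

### 4.1 Initial conditions and energy

Define $Q=S-P$. This is a quasi-local energy of Liu–Yau type [17], with the superpotential as reference term. We fix $g,M,Z_0$ and require Klebanov–Tseytlin asymptotics [16] with finite energy. That is, as $\mathcal A\to\infty$,

$$
u\to0,\quad \xi\to\tfrac23,\quad e^\phi\to g,\quad C\to\tfrac M2,\quad \Delta\to0,\quad \Omega/\ell\to\tfrac34,\quad \Lambda\to0,\quad Q\to E .\tag{4.1}
$$

These conditions imply $\dot x\to1$, and $j^2$ and $h^{-1}$ both behave as $e^{4\tau/3+o(\tau)}$. The physical energy density above KS is $8\pi^2E/G_{10}$.

From (2.3), $n_0Q=G(n_0\psi,\mathcal A^{4/3}n_1\psi-j^2X)$. Normalizable perturbations decay as $r^{-3}$ or faster, where $\mathcal A\sim r^3$. The flux per unit boundary time is then $O(r^{-2})$ up to logarithms, so $E$ is conserved under the standard boundary conditions.

The *exterior* of a slice is the maximal untrapped interval adjacent to infinity. We consider smooth slices whose exterior ends in one of two ways.

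- It may end at a *horizon*, an orbit with $P=0$ and area $\mathcal A_H>0$.
- It may end at a smooth *tip*. Measuring $\tau$ from the tip, smoothness gives $w=2/\tau+O(\tau)$, $\dot x=2/\tau+O(\tau)$, $f=O(\tau)$ and $\tilde w\simeq2\sqrt2/\tau$.

### 4.2 Bounds valid at every energy

Let $Q_*=S_*-P$ for any superpotential of section 3.1, with its own $X$. We have $\dot S_*=-j^2\mathcal K(X,\dot\Phi)$ and $dx(\dot\Phi-X)=-Q_*/j^2$. Subtracting (2.5) gives

$$
\dot Q_*+\frac{2Q_*^2}{3j^2}=\frac{j^2}2\big[G(\dot\Phi-X)+\mathcal V-\mathcal K(X)\big]+\frac\Pi{2j^2}.\tag{4.2}
$$

**Proposition 1.** *Throughout the exterior,*

$$
Q\ge0,\qquad \ell\ge-hQ,\qquad w-\tilde w\le Q/j^2 .\tag{4.3}
$$

*At a horizon, $Q=S\ge j^2/3$.*

*Proof.* The three inequalities say that $Q_*\ge0$ for $S_*=j^2(w-f)$, $j^2(w+f)$ and $j^2(\tilde w-f)$ respectively. In each case the right side of (4.2) is non-negative. So $Q_*\exp\int\frac23Q_*j^{-2}d\tau$ is non-decreasing, and it suffices to examine the inner end.

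At a tip, the first two choices have $Q_*/j^2=O(\tau)$. They therefore tend to zero with a finite integrating factor. The third is positive near the tip.

A horizon is approached by points at which $(P^2)_x\ge0$. Equation (2.4) then gives $\mathcal V\le0$ at the horizon, so $2f^2\le-\mathcal V_0$. By (3.2), $|f|\le\sqrt{2/5}\,w$ and $|f|\le\tilde w/2$. All three $Q_*$ are therefore positive there. Since $w\ge1$, we also get $S\ge j^2/3$. ∎

## 5. Results

**Theorem 1.** *For every $\delta\in(0,1)$ there is $E_\delta>0$ with the following property. For any exterior with $E\le E_\delta$ there are a number $\chi\ge1$ and an origin of $\tau$ such that, after an exchange if necessary:*

*(a) The exterior contains $\delta\le\tau\le1/\delta$. On that range each of $a,b,c,h,e^\phi,\ell$ is within a factor $1\pm\delta$ of its value in the $\chi$-throat.*

*(b) If the exterior ends at a horizon, then*

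$$
\mathcal A_H\le\kappa\Big(\frac{\sqrt{\ln\chi}}\chi+\delta\Big)E^{3/2}.\tag{5.1}
$$

Since $E$ is conserved, this holds on every such slice of a solution.

The unwarped volume of the three-sphere is proportional to $b^2c$, which equals $\chi Z_0\cosh^2(\tau/2)$ in the $\chi$-throat. The proper radii at given $\tau$ also increase with $\chi$, because $\Omega$ does. So (a) says that the throat cannot shrink, in either sense. In particular, a positive energy gap separates KS from all data with an undeformed exterior, $a=b$.

**Theorem 2.** *Let $\chi_0\ge1$ and $\delta\in(0,1)$. There are smooth time-symmetric data on $\mathbb R^3$ times the deformed conifold, satisfying the constraints and (4.1), with $0<E<\delta$ and no trapped or marginal orbit, such that:*

*(a) As functions of area, the scalars equal those of the $\chi_0$-throat outside its orbit $\tau=\delta$. The three-sphere at the tip can be given any prescribed proper radius.*

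*(b) The evolution contains a trapped orbit of area at least $\kappa(\sqrt{\ln\chi_0}/\chi_0-\delta)E^{3/2}$.*

*(c) Consider any later slice that runs from the causal future of this orbit to infinity and satisfies (4.1) with the same $E$. Theorem 1 applies to it, and*

$$
\frac{\sqrt{\ln\chi}}{\chi}\ge\frac{\sqrt{\ln\chi_0}}{\chi_0}-2\delta .\tag{5.2}
$$

For $\chi_0>1$ and small $\delta$, (5.2) keeps $\chi$ away from $1$ for as long as the solution exists.

The function $\sqrt{\ln\chi}/\chi$ has a unique maximum $1/\sqrt{2e}$, at $\chi=\sqrt e$. The two theorems therefore give the sharp bound

$$
\lim_{E_0\to0}\ \sup_{E\le E_0}\frac{\mathcal A_H}{E^{3/2}}=\Big(\frac43\Big)^{3/2}\sqrt{\frac ge}\,\frac M{Z_0}.\tag{5.3}
$$

Sharpness is seen on the explicit data of section 5.4. Any sequence approaching equality has $\chi\to\sqrt e$.

### 5.1 Apparent horizons

We first bound a horizon in terms of a single orbit outside it. Put $z=P/S\in(0,1]$ and $m=1-z^2$. By (2.5) and $\mathcal V=\mathcal K(X)$,

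$$
\dot z=-\frac{j^2}{2S}\big[\mathcal K(\dot\Phi-zX)+m\mathcal V\big]-\frac{\Pi}{2j^2S}.
$$

Since $dx(\dot\Phi-zX)=0$, this becomes

$$
m_x+\gamma m=(1-m)\big|\psi_x-j^2X/S\big|^2+\Pi/S^2,\qquad \gamma:=-j^4\mathcal V/S^2 .\tag{5.4}
$$

The identity $\mathcal V=\mathcal K(X)$ gives $\gamma\le\frac43$. The last line of (3.2) gives

$$
-\mathcal V\le\tfrac12w^2-2f^2+1=\tfrac23(w-f)^2-\tfrac16(w-4f)^2+1,
$$

so also $\gamma\le\frac23+j^4/S^2$. Together these imply

$$
(\gamma-\tfrac23)_+\le j^2/S .\tag{5.5}
$$

**Lemma 1.** *For each $\eta\in(0,1)$ there is $u_\eta$ such that, if an exterior ends at a horizon and has $u(x_1)\ge u_\eta$ at some orbit $x_1$, then*

$$
\mathcal A_H^{2/3}\le(1+\eta)\,m(x_1)\mathcal A(x_1)^{2/3}.
$$

*Proof.* Write $D=m(x_1)\mathcal A(x_1)^{2/3}$ and suppose that $\mathcal A_H^{2/3}>(1+\eta)D$. Define

$$
\Gamma(x)=\int_x^{x_1}(\gamma-\tfrac23)_+\,dx',\qquad v=u_x+\frac{j^2}S\sinh u .
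$$

By (5.4),

$$
\big(me^{2x/3-\Gamma}\big)_x\ge e^{2x/3-\Gamma}(1-m)v^2 .
$$

Consider the largest interval, extending inwards from $x_1$, on which $\Gamma\le\ln(1+\eta/2)$. There $m\mathcal A^{2/3}\le(1+\eta/2)D$, and so $1-m\ge\eta/4$. Integrating the differential inequality gives $\int e^{2x/3}v^2dx\le(4/\eta)\mathcal A_H^{2/3}$. By Cauchy–Schwarz,

$$
\int|v|\,dx\le k:=\sqrt{6/\eta}.
$$

As $u_x\le v$ wherever $u>0$, we have $u\ge u_\eta-k$ on the interval, provided $u_\eta>k$. Now (5.5) gives

$$
\Gamma\le\int\frac{v-u_x}{\sinh u}\,dx\le\frac k{\sinh(u_\eta-k)}+\int_{u_\eta}^\infty\frac{du}{\sinh u}.
$$

For large $u_\eta$ this is strictly less than $\ln(1+\eta/2)$, so the interval extends to the horizon. But there $P=0$ and $S>0$, so $m\to1$. This contradicts $1-m\ge\eta/4$. ∎

### 5.2 How far can the throat shrink?

To prove Theorem 1 it suffices to show that every sequence of exteriors with $E\to0$ has a subsequence that eventually satisfies (a) and (b). We suppress the sequence index and pass to subsequences freely. Constants $K$ depend only on $g,M,Z_0$, and on a compact $\tau$-interval when one has been fixed.

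**Step 1: the energy controls the first-order equations.** Define the deviations

$$
\mathbf d=\big(\dot u+\sinh u,\ (\ln j)\dot{}-\xi,\ (\ln Y)\dot{}-\cosh u,\ (\ln h)\dot{}+2f,\ \dot\phi\big),\qquad \mathbf e=e^{-\phi/2}\mathbf H-e^{\phi/2}\mathbf F,
$$

where

$$
\mathbf F=\big((M-C)e^{-u},\,Ce^u,\,\sqrt2\,\dot C\big),\qquad \mathbf H=\big(\dot B_1e^u,\,\dot B_2e^{-u},\,\Delta/\sqrt2\big).
$$

Then $G_F(\dot\Phi-X)=|\mathbf e|^2/(2\Omega)$ and $|\mathbf d|^2\le K\,[G(\dot\Phi-X)+Q^2/j^4]$.

Let $I(\tau)=\int_\tau^\infty j^{-2}d\tau'$. Where $Q>0$, (4.2) gives $(1/Q)\dot{}\le2/(3j^2)$. Integrating this inequality, and then (4.2) itself, shows that whenever $EI\le1/10$,

$$
Q\le\frac E{1-\frac23EI},\qquad \int_\tau^\infty\Big(j^2|\mathbf d|^2+\frac{|\mathbf e|^2}h\Big)\le KE,\qquad \int_\tau^\infty|\mathbf d|\le K\sqrt{EI}.\tag{5.6}
$$

Fix a small constant $Y_*$, to be chosen in Step 2. Move inwards from infinity and stop at the first $\tau_0$ where

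$$
|u|+|\xi-\tfrac23|=\tfrac1{10}\qquad\text{or}\qquad Y=Y_* .
$$

Before stopping we have $\xi>\frac12$. So, as long as (5.6) holds,

$$
j(\tau')\ge K^{-1}j(\tau)e^{(\tau'-\tau)/2}\quad(\tau'\ge\tau),\qquad I\le K/j^2\le KY_*^{-4/3}.
$$

For small $E$ the condition $EI\le1/10$ is therefore never saturated. No horizon is met, since $Q\le2E<j^2/6$, and no tip is met, since $u$ is bounded. As $Y$ decreases exponentially inwards, $\tau_0$ exists.

Set

$$
\sigma=\tau-\tau_0,\quad j_0=j(\tau_0),\quad \nu=E/j_0^2,\quad \rho=1+\ln_+\!\big(Y(\tau_0)/Z_0\big).
$$

Because $j_0^3\ge Y(\tau_0)^2\ge Y_*^2$, we have $\nu\rho\to0$, even if $j_0\to\infty$. For $\sigma\ge0$, (5.6) and the equations for $u$ and $\phi$ give

$$
\int_\sigma^\infty|\mathbf d|\le K\sqrt\nu\,e^{-\sigma/2},\qquad |u|+|\phi-\ln g|\le Ke^{-\sigma/2}.\tag{5.7}
$$

**Step 2: the flux forces a deformation.** For any $0<\lambda\le1$,

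$$
\dot\ell=\mathbf F\cdot\mathbf H=e^\phi|\mathbf F|^2+e^{\phi/2}\mathbf F\cdot\mathbf e\ \ge\ (1-\lambda)e^\phi|\mathbf F|^2-\frac{|\mathbf e|^2}{4\lambda}.\tag{5.8}
$$

Moreover $|\mathbf F|^2\ge M^2/(2\cosh2u)$.

Let $N=\sup_{\sigma\ge0}j_0^2he^{\sigma/2}$, which is finite by (4.1). From (5.6), $\int_0^\infty e^{\sigma/2}|\mathbf e|^2d\sigma\le K\nu N$. Take $\lambda=\frac12e^{-\sigma/2}$ in (5.8), and integrate inwards from $\Lambda(\infty)=0$ using (5.7). This gives

$$
\Lambda\le K+K\nu N,\qquad\text{so}\qquad \ell\le K(\rho+\sigma+\nu N).
$$

With $d_h$ the fourth component of $\mathbf d$, the warp factor is

$$
h(\tau)=\int_\tau^\infty\frac{\ell}{j^2}\exp\Big(-\int_\tau^{\tau'}d_h\Big)d\tau' .\tag{5.9}
$$

Hence $N\le K(\rho+\nu N)$, and so $N\le K\rho$ for small $E$. Using also $\ell\ge-hQ$, we obtain on $\sigma\ge0$

$$
\int_0^\infty e^{\sigma/2}|\mathbf e|^2d\sigma\to0,\qquad \Lambda\le K,\qquad -o(1)\le\ell\le K(\rho+\sigma).\tag{5.10}
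$$

These constants do not depend on $Y_*$. We may therefore choose $Y_*$ so small that $Y=Y_*$ and $\Lambda\le K$ would imply $\ell\le-1$. That is excluded by (5.10). Thus, for small $E$, the stopping point has $|u|+|\xi-\frac23|=\frac1{10}$.

**Step 3: the limit is the deformed conifold.** Up to errors bounded by $K|\mathbf d|$,

$$
\dot u=-\sinh u,\qquad (\ln\xi)\dot{}=2\cosh u-3\xi,\qquad (\ln j)\dot{}=\xi .\tag{5.11}
$$

Take a subsequence along which $u(\tau_0)$ and $\xi(\tau_0)$ converge. By (5.6) and Gronwall's inequality, $(u,\xi,j/j_0)$ converges to a solution of (5.11), uniformly on compact subsets of that solution's maximal interval. Indeed, on each such subset $j/j_0$ stays bounded below and $u$ stays bounded. So $EI\to0$, and the exterior cannot end there.

In the limit, the third inequality of (4.3) reads $w\le\tilde w$, or

$$
(\sqrt2-1)^2\le\frac{\xi}{\cosh u}\le(\sqrt2+1)^2 .\tag{5.12}
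$$

The solutions of (5.11) are elementary and well known; see for example [7, 18].

If $u\equiv0$, then $1/\xi=\frac32+ke^{-2\tau}$. Condition (5.12) forces $k=0$, which contradicts the stopping condition.

Otherwise, after an exchange and a shift of $\tau$,

$$
\sinh u=\frac1{\sinh\tau},\qquad \frac1\xi=\frac{3(\sinh2\tau-2\tau+k)}{4\sinh^2\tau}.
$$

For $k<0$, $\xi$ diverges at a positive value of $\tau$. For $k>0$, $\xi/\cosh u\to0$ as $\tau\to0$. Both violate (5.12), so $k=0$.

Define $\chi$ for each member of the sequence by $Y(1)=\frac12\chi Z_0\sinh1$. The ratios of $a,b,c,e^\phi$ to the expressions (3.3) then tend to one on compact subsets of $0<\tau<\infty$.

**Step 4: the fluxes, and $\chi\ge1$.** First we extend the bounds to a fixed interval $[\tau_1,\tau_0]$ with $\tau_1>0$. There (5.8) with $\lambda=1$ and (5.6) give $\ell\le K\rho+KE\sup h$. Then (5.9) gives $\sup h\le K\rho/j_0^2$. So on every compact interval,

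$$
\int|\mathbf e|^2\to0,\qquad -o(1)\le\ell\le K\rho,\qquad \int|\mathbf F|^2\le K\rho,
$$

where the last bound uses (5.8) with $\lambda=\frac12$.

By the definition of $\mathbf e$,

$$
\dot C=\tfrac12e^{-\phi}\Delta+O(|\mathbf e|),\qquad \dot\Delta=e^\phi\big[Ce^{2u}-(M-C)e^{-2u}\big]+O(|\mathbf e|).\tag{5.13}
$$

The bound on $\mathbf F$ controls $(C,\Delta)/\sqrt\rho$ in $L^2$, and hence uniformly by (5.13). Along a subsequence, $(M,C,\Delta)/\sqrt\rho$ and $\ell/\rho$ converge locally uniformly. Their limits $(\bar M,\bar C,\bar\Delta)$ and $\bar\ell$ solve the equations with $\mathbf e=0$.

Next we check that the conditions at infinity survive the limit. Put $p_\pm=\rho^{-1/2}(C-M/2\pm\Delta/2g)$. By (5.7) and (5.13),

$$
\dot p_\pm=\pm p_\pm+O\big(e^{-\sigma/2}(1+|p|)+|\mathbf e|\big),\qquad \int_\sigma^\infty|\mathbf e|\le Ke^{-\sigma/4}.
$$

Integrate $p_+$ from infinity, where it vanishes by (4.1), and $p_-$ from a large fixed $\sigma_1$. This gives

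$$
\sup_{\sigma\ge\sigma_1}|p|\le K+Ke^{-\sigma_1/2}\sup_{\sigma\ge\sigma_1}|p| .
$$

So $p$ is uniformly bounded, and substituting back gives $|p|\le Ke^{-\sigma/4}$. Inserting this in the equality in (5.8) and integrating from infinity, we find

$$
|\Lambda|/\rho\le Ke^{-\sigma/4}.\tag{5.14}
$$

The solutions of the limiting system (5.13) that are bounded at infinity are

$$
\bar C=\frac{\bar M}2\Big(1-\frac\tau{\sinh\tau}\Big)+\frac{k'}{\sinh\tau}.
$$

We have $\dot{\bar\ell}\ge g\bar C^2\coth^2(\tau/2)$. If $k'\ne0$, then $\bar\ell\to-\infty$ as $\tau\to0$, which contradicts $\bar\ell\ge0$. Hence $k'=0$, and $\bar\ell=g\bar M^2\hat\ell+\bar\ell_0$ with $\bar\ell_0\ge0$. Letting $\tau\to\infty$ in the limit of (5.14) identifies the constant:

$$
0\le\bar\ell_0=\tfrac12gM^2\lim\frac{\ln\chi}\rho .
$$

Thus along a subsequence $\chi$ tends either to infinity or to a limit that is at least one. We may replace $\chi$ by $\max(\chi,1)$.

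Finally, $j_0^2h/\rho$ converges by dominated convergence in (5.9). The limits of $\ell/\rho$ and $j_0^2h/\rho$ are positive for $\tau>0$, and they agree with those of the corresponding $\chi$-throats. This proves Theorem 1(a).

### 5.3 The area of a black hole

Continue with the same subsequence. Fix $\eta$, and take $\tau_1$ so small that the limiting solution has $u(\tau_1)>u_\eta$ and $w>f$ at $\tau_1$. Since $m\le2Q/S$ and $Q(\tau_1)\le(1+o(1))E$, Lemma 1 gives

$$
\frac{\mathcal A_H}{E^{3/2}}\le(1+\eta+o(1))^{3/2}\,\frac{\mathcal A}{(S/2)^{3/2}}\Big|_{\tau_1}.
$$

If $\chi$ has a finite limit, the last factor converges to its value in that throat. Letting $\tau_1\to0$ and $\eta\to0$, (3.4) yields (5.1). If $\chi\to\infty$, the last factor is

$$
\frac{2^{3/2}\,\Omega^{1/2}\xi}{Y(w-f)^{3/2}}=O(\sqrt\rho/\chi)\to0,
$$

and (5.1) holds again. This completes the proof of Theorem 1. ∎

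### 5.4 Growth

We now construct the data of Theorem 2. Once a profile $\psi(x)$ is chosen, the constraint (2.4) with $\Pi=0$ is a linear equation for $P^2$. Our profile has three parts.

**The outside.** Take a small $\tau_h<\delta$, and let $x_h$ be the corresponding orbit of the $\chi_0$-throat. For $x\ge x_h$ use the scalars of that throat, so that $\psi_x=j^2X/S$. Then (5.4) reads $m_x=-\gamma m$, while $S_x=\gamma S$. Thus $mS$ is constant, and its value at infinity is $2E$:

$$
P^2=S(S-2E).\tag{5.15}
$$

By section 3.2, for small $\tau_h$ the function $S$ is increasing near the tip and satisfies $S\ge S(x_h)$ for $x\ge x_h$. Any $P(x_h)\in(0,S(x_h))$ therefore gives an untrapped outside region with $0<2E<S(x_h)$, and (4.1) holds.

The choice $P(x_h)=0$ gives exterior data with a horizon at $x_h$ and $2E=S(x_h)$. By (3.4), these data saturate (5.1) as $\tau_h\to0$.

**The cap.** Use the region $\tau\le\tau_h$ of an exact KS solution with the same $M$ and any string coupling $g'$. Its tip has proper radius proportional to $(g'M^2)^{1/4}$, which we may prescribe freely. Rescaling $\mathbf y$ shifts $x$ without changing $\psi$, so the edge of the cap can be placed at any value of $x$.

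**The neck.** For small $\tau_h$, both the edge of the cap and the edge of the outside have $\mathcal V<0$, and they share the values of $u,\xi,C$. With the other scalars fixed, $\mathcal V$ decreases to $\mathcal V_0$ as $\Omega\to\infty$. We can therefore join the two edges inside the open set $\{\mathcal V<0\}$: raise $\Omega$, adjust $\phi,B_1,B_2$, and lower $\Omega$ again.

Take a smooth immersed version of this path, parametrized by $G$-arclength $s\in[0,s_1]$. If the two edges coincide, take a loop. For small $\vartheta>0$, traverse the path with

$$
x=x_h-\vartheta(s_1-s).
$$

Writing $P^2=\vartheta^2\mathcal P$, the constraint becomes

$$
\vartheta\,\mathcal P_s+\big(1-\tfrac43\vartheta^2\big)\mathcal P=-j^4\mathcal V>0,\qquad 0<\mathcal P(0)=O(\vartheta^{-2}).\tag{5.16}
$$

So $\mathcal P>0$ throughout the neck. As $\vartheta\to0$ the homogeneous solution is exponentially small for $s>0$. Hence $\mathcal P\to-j^4\mathcal V$, with all derivatives, on $[s_1/2,s_1]$. In particular $P(x_h)\to0$ and $2E\to S(x_h)$.

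The profile has two corners. Smooth them on very short intervals, keeping the slope bounded and $\mathcal V<0$. The source in (2.4) stays positive there, so $P^2$ stays positive, and its change can be made as small as we like.

The resulting data are smooth and have $P>0$ everywhere off the tip. Choosing first $\tau_h$ and then $\vartheta$ small, we obtain $E<\min(\delta,E_\delta)$. This proves Theorem 2(a).

### 5.5 Black hole formation

In the neck the five-dimensional proper length is $\mathcal A^{4/3}ds/\sqrt{\mathcal P}$. As $\vartheta\to0$, the data on a compact subinterval of $(s_1/2,s_1)$ therefore converge smoothly. The limit is time-symmetric, has constant area $e^{x_h}$, and has a nowhere vanishing scalar gradient.

Along an affinely parametrized radial light ray, (2.2) is the Raychaudhuri equation

$$
R''=-\tfrac13R\,|\psi'|^2 .\tag{5.17}
$$

For the limiting data, $R'=0$ and $\psi'\ne0$ initially, in both null directions. Every orbit slightly to the future of an interior point of the subinterval is thus trapped.

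In double null coordinates the field equations form a semilinear wave system in $1+1$ dimensions, whose local solutions depend continuously on the data. For small $\vartheta$, the evolution of our untrapped data consequently contains a trapped orbit $p$, with area as close to $e^{x_h}$ as we wish. Since $2E\to S(x_h)$, (3.4) proves Theorem 2(b).

For (c) we use the standard monotonicity of symmetric spacetimes, as in [20]. The area decreases along ingoing rays where they leave the initial slice or the boundary. By (5.17) it continues to decrease along them. Also by (5.17), it decreases along the outgoing ray from $p$.

A slice as in (c) crosses that outgoing ray at a trapped orbit. Its exterior therefore ends at a horizon further out, where the outgoing expansion vanishes. Follow the outgoing ray backwards from this horizon. By (5.17), the area does not increase as we do so.

We eventually meet either the ingoing ray through $p$, at a point earlier than $p$, or the initial slice outside the foot of that ray. In both cases the area there exceeds $\mathcal A(p)$. Hence $\mathcal A_H\ge\mathcal A(p)$, and combining (b) with (5.1) gives (5.2). ∎

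## 6. Conclusions

At small energy the flux protects the KS throat against shrinking, for all data in this symmetry class and at all times. This turns the stability observed in [1] into a theorem, and shows where it stops. The theorem cannot be extended to the tip itself, where the three-sphere can be made arbitrarily small at arbitrarily small energy.

There is no corresponding protection against growth. The least energy needed to produce a $\chi$-throat outside a small core is zero for every $\chi\ge1$, so no restoring potential acts in that direction. Once a black hole has formed, its area can prevent the throat from ever returning. Black holes also have no energy threshold, as the case $\chi_0=1$ of Theorem 2 shows.

The exponent $3/2$ in (5.3) is that of near-extremal branes with three transverse dimensions [19]. The value $\chi=\sqrt e$ comes from a competition: at fixed energy, D3 charge raises the entropy, while the larger three-sphere that accompanies it lowers the entropy. In terms of the integer flux $\mathsf M$, the optimal charge is $g\mathsf M^2/4\pi$.

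It is natural to conjecture that the static black holes of [8] approach this state as their energy vanishes. We have not proved that. Nor have we shown that a solution starting near $\chi=1$ evolves towards $\sqrt e$.

The results concern classical supergravity on a non-compact throat, with the symmetry of (2.1). The threshold $E_\delta$ is not explicit, and we do not claim that the runs of [1] lie below it. At larger energies Proposition 1 and Lemma 1 still apply. We have not addressed global existence, or perturbations that break the symmetry.
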